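\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Main}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\aA}{\mathcal A}
\newcommand{\aB}{\mathcal B}
\newcommand{\aQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\hH}{\mathfrak H}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\gau}{gau}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
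\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\title{Lifting Flows and Derivations\\ to Noncommutative Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a free action of a second countable compact group on a unital C$^*$-algebra, we show that a flow on the fixed point algebra lifts as soon as it has a continuous path of lifts. For separable algebras, it suffices to lift the individual automorphisms exactly when the group is Lie or profinite. The cocycle equation in the lifting criterion of Schwieger and Wagner is redundant exactly when the group is profinite or a Lie group of rank at most one.

\smallskip
\noindent\emph{Key words:} Atiyah sequence; noncommutative principal bundle; flow; factor system

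\noindent\emph{2020 Mathematics Subject Classification:} 46L55; 46L57; 46L87
\end{abstract}

\section{Introduction}

On a smooth principal bundle every vector field of the base lifts to an invariant vector field of the total space. This is the surjectivity in the Atiyah sequence, and connections and characteristic classes rest on it. For a noncommutative principal bundle, that is, a free C$^*$-dynamical system $(\aA,G,\alpha)$ with base $\aB=\aA^G$, surjectivity fails. The Atiyah sequence of Schwieger and Wagner~\cite{SW} therefore reads
\begin{equation}\label{eq:atiyah}
0\longrightarrow\gau(\aA_0)\longrightarrow\der_G(\aA_0)\longrightarrow\der(\aB_0)_{(\gamma,\omega)}\longrightarrow0,
\end{equation}
with the liftable derivations as its last term. It is built on their lifting criterion for flows and derivations \cite[Theorem~6.4 and Corollary~7.1]{SW}. That criterion assumes a smooth factor system $(\hH,\gamma,\omega)$ and asks for a common solution of two families of equations, one for the homomorphisms $\gamma$ and one for the cocycle $\omega$.

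Our objective is to find out how much of this can be dropped. For a flow $(\beta_t)_{t\in\R}$ on $\aB$, with no smoothness assumption on the factor system, consider four successively weaker conditions:
\begin{itemize}\itemsep=0pt
\item[(L1)] The flow lifts to a $G$-equivariant flow on $\aA$.
\item[(L2)] For some $r>0$ there is a continuous path $(\varphi_t)_{0\le t\le r}$ such that $\varphi_t$ is a lift of $\beta_t$.
\item[(L3)] Each automorphism $\beta_t$ lifts.
\item[(L4)] $\gamma_\sigma$ and $\beta_t\circ\gamma_\sigma\circ\beta_t^{-1}$ are conjugate for all $t\in\R$ and $\sigma\in\Irr(G)$.
\end{itemize}
The last condition does not involve $\omega$.

\begin{Main}
Let $G$ be a second countable compact group.
\begin{enumerate}\itemsep=0pt
\item[$1.$] {\rm(L2)} implies {\rm(L1)} for all free systems $(\aA,G,\alpha)$.
\item[$2.$] {\rm(L3)} implies {\rm(L1)} for all separable free systems if and only if $G$ is Lie or profinite.
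\item[$3.$] {\rm(L4)} implies {\rm(L1)} for all separable free systems if and only if $G$ is profinite or a Lie group of rank at most one.
\item[$4.$] The equations for $\gamma$ alone describe the last term of \eqref{eq:atiyah} for all free systems if and only if $G$ is profinite or a Lie group of rank at most one.
\end{enumerate}
\end{Main}

Separability cannot be omitted in parts 2 and 3, even for $G=\Z/2$ (Remark~\ref{rem:sep}).

The extension problem for derivations goes back to Batty, Carey, Evans, and Robinson~\cite{BCER}, who treated cleft actions of Abelian groups and showed that lifts need not exist. Arnlind and Wagner~\cite{AW} recently described the obstruction for strongly graded rings by a class in second group cohomology. For the circle group, the implication from (L4) to (L3) is \cite[Corollary~5.6]{SW}, and a lifting criterion for derivations of strongly $\Z$-graded rings is given in~\cite{AW}. Extensions of automorphisms to crossed products by group duals were studied in \cite{BDLR,CV}, and braided Atiyah sequences in~\cite{ALP}. We are not aware of an earlier determination of the groups in parts 2--4. The methods we borrow are credited where they are used.

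\subsection*{Organization of the article}

After the preliminaries, Section~\ref{sec:lie} describes lifts and gauge transformations for a Lie structure group. Section~\ref{sec:path} proves part~1 (Theorem~\ref{thm:path}), and Section~\ref{sec:point} the Lie case of part~2 (Theorem~\ref{thm:point}). Section~\ref{sec:rank} treats flows for profinite groups and groups of rank at most one (Theorem~\ref{thm:rank}). Section~\ref{sec:der} does the same for derivations (Theorem~\ref{thm:der}). Section~\ref{sec:ex} gives counterexamples for all remaining groups (Theorem~\ref{thm:ex}).

\section{Preliminaries and notation}

\paragraph{About groups.}
Compact groups are second countable, and their representations are unitary and finite-dimensional. We write $G^0$ for the identity component. A compact Lie group has rank at most one if and only if $G^0$ is trivial, $\T$, $\SU(2)$, or $\SO(3)$.

\paragraph{About lifts.}
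C$^*$-algebras are unital and their automorphism groups carry the point-norm topology. A \emph{flow} is a continuous 1-parameter group of $^*$-automorphisms. We denote by $\Aut_G(\aA)$ the group of $^*$-automorphisms commuting with $\alpha$. A \emph{lift} of $\beta\in\Aut(\aB)$ is an extension in $\Aut_G(\aA)$. The lifts of the identity form the gauge group $\Gau(\aA)$.

\paragraph{About bimodules.}
A \emph{bimodule} over $\aB$ is a right Hilbert $\aB$-module $X$ with a unital left $^*$-action of $\aB$ and a finite frame $(x_i)$, so that $x=\sum_ix_i\langle x_i,x\rangle$ for all $x$. We write $\End(X)$ for the C$^*$-algebra of bimodule maps on $X$. For $\beta\in\Aut(\aB)$, a \emph{$\beta$-map} between bimodules is a linear map with $U(bxb')=\beta(b)U(x)\beta(b')$. It is a \emph{$\beta$-unitary} if it is also bijective and $\langle Ux,Uy\rangle=\beta(\langle x,y\rangle)$. Every $\beta$-map satisfies
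\begin{equation}\label{eq:frame}
\|U\|\le\sum\nolimits_i\|Ux_i\|.
\end{equation}
In particular, strong convergence and norm convergence agree on $\End(X)$.

\paragraph{About freeness.}
For a representation $V$ of $G$ put $\Gamma(V):=(\aA\otimes V)^G$, with inner product $\langle x,y\rangle=x^*y$. Each intertwiner $T$ induces a bimodule map $\Gamma(T)$. The system is free if and only if for each $V$ there are finitely many $x_i\in\Gamma(V)$ with $\sum_ix_ix_i^*=1$ in $\aA\otimes\cL(V)$ (see \cite[Section~2]{SW}). Such elements form a frame, and multiplication identifies $\Gamma(V)\otimes_\aB\Gamma(V')$ with $\Gamma(V\otimes V')$. The existence of such elements passes to direct sums, subrepresentations, and tensor products. Hence freeness passes to $(\aA,K)$ for a closed subgroup $K$, and to $(\aA^K,G/K)$ if $K$ is normal. From now on $(\aA,G,\alpha)$ is free and $\aB=\aA^G$.

\paragraph{About factor systems.}
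Let $s(\sigma)\in\aA\otimes\cL(V_\sigma,\hH_\sigma)$, $\sigma\in\Irr(G)$, be isometries with $\alpha_g(s(\sigma))=s(\sigma)\sigma_g$ and $s(1)=1$, where $\dim\hH_\sigma<\infty$. Families indexed by $\Irr(G)$ are extended additively to all representations. The associated factor system is
\[
\gamma_\sigma(b)=s(\sigma)\,b\,s(\sigma)^*,\qquad\omega(\sigma,\pi)=s(\sigma)s(\pi)s(\sigma\otimes\pi)^*.
\]
Multiplication by $s(\sigma)$ identifies $\Gamma(V_\sigma)$ with $\gamma_\sigma(1)(\aB\otimes\hH_\sigma)$, the left action being $\gamma_\sigma$. A partial isometry $v$ from $\gamma_\sigma(1)$ to $\beta\gamma_\sigma(1)$ conjugating $\gamma_\sigma$ to $\beta\gamma_\sigma\beta^{-1}$ corresponds to the $\beta$-unitary $\xi\mapsto v^*\beta(\xi)$. Thus (L4) says that every $\Gamma(V)$ carries a $\beta_t$-unitary for every $t$.

\paragraph{About derivations.}
Let $\aB_0\subseteq\aB$ be a dense unital $^*$-subalgebra containing the matrix entries of all $\gamma_\sigma(b)$, $b\in\aB_0$, and of all $\omega(\sigma,\pi)$. Let $\aA_0$ be the $^*$-algebra generated by $\aB_0$ and the entries of the $s(\sigma)$; then $\aA_0^G=\aB_0$. By \cite[Corollary~7.1]{SW}, a $^*$-derivation $\delta$ of $\aB_0$ lifts to an equivariant $^*$-derivation of $\aA_0$ if and only if there are $H(\sigma)\in\aB_0\otimes\cL(\hH_\sigma)$ with $H(1)=0$ and
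\begin{gather}
\delta\gamma_\sigma(b)=\gamma_\sigma\delta(b)+H(\sigma)\gamma_\sigma(b)+\gamma_\sigma(b)H(\sigma)^*,\qquad b\in\aB_0,\label{eq:H1}\\
\delta(\omega(\sigma,\pi))=H(\sigma)\omega(\sigma,\pi)+\gamma_\sigma(H(\pi))\omega(\sigma,\pi)+\omega(\sigma,\pi)H(\sigma\otimes\pi)^*.\label{eq:H2}
\end{gather}
The factor system is \emph{smooth} for a flow if its smooth domain $\aB^\infty$ can be taken as $\aB_0$. In this case \eqref{eq:H1} and \eqref{eq:H2} are solvable for the generator if and only if the flow has a lift for which all $s(\sigma)$ are smooth \cite[Lemmas~6.2 and~6.3]{SW}.

\section{Lifts for a Lie structure group}\label{sec:lie}

Our first lemma is a bimodule form of \cite[Theorem~4.1]{SW}; see also~\cite{Ne}.

\begin{Lemma}\label{lem:gen}
Let $V$ be a representation whose tensor powers contain all irreducible representations, and put $X:=\Gamma(V)$. Then $\varphi\mapsto\varphi_X:=(\varphi\otimes\id)|_X$ is a bijection from the lifts of $\beta\in\Aut(\aB)$ onto the $\beta$-unitaries $U$ on $X$ such that
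\begin{equation}\label{eq:nat}
U^{\otimes l}\,\Gamma(T)=\Gamma(T)\,U^{\otimes k}\qquad\text{for all intertwiners } T\colon V^{\otimes k}\to V^{\otimes l},
\end{equation}
where $U^{\otimes0}:=\beta$. Convergence in $\Aut_G(\aA)$ is equivalent to strong convergence on $\aB$ and $X$.
\end{Lemma}

\begin{proof}
Lifts satisfy \eqref{eq:nat}. The algebra $\aA$ is generated by $\aB$ and the entries of the elements of $X$, which gives injectivity and the last assertion.

Let $U$ satisfy \eqref{eq:nat}. Every representation $V'$ is a summand of a sum of tensor powers of $V$. Hence $U$ induces $\beta$-unitaries $U_{V'}$ on all $\Gamma(V')$, compatible with intertwiners and tensor products. The algebraic sum $\aA_f$ of the isotypic components is $\bigoplus_\sigma\Gamma(V_\sigma)\otimes V_\sigma^*$. Therefore
\begin{equation}\label{eq:recon}
\varphi\bigl((\id\otimes\xi)x\bigr):=(\id\otimes\xi)(U_{V'}x),\qquad x\in\Gamma(V'),\ \xi\in(V')^*,
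\end{equation}
defines an equivariant algebra automorphism of $\aA_f$. Let $P$ be the conditional expectation onto $\aB$. Schur orthogonality and multiplicativity give
\[
P(\varphi(a)^*\varphi(a'))=\beta(P(a^*a'))=P(\varphi(a^*)\varphi(a')).
\]
As $P$ is faithful, $\varphi$ preserves the involution. It is also isometric for the norm of the Hilbert module $L^2(\aA)$, on which $\aA$ acts faithfully. So it extends to $\aA$.
\end{proof}

We use this lemma to regard $\Gau(\aA)$ as a group of unitaries in $\End(X)$. The next proof uses the argument of Harris and Kaup~\cite{HK} for algebraic groups of bounded degree.

\begin{Lemma}\label{lem:gau}
Let $G$ be Lie, let $V$ be the complexification of a faithful orthogonal representation, and put $X:=\Gamma(V)$. There is a closed real Lie algebra $\fl\subseteq\End(X)^{\rm skew}$ such that $\exp(\fl)\subseteq\Gau(\aA)$ and $\log u\in\fl$ for all $u\in\Gau(\aA)$ sufficiently close to $1$.
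\end{Lemma}

\begin{proof}
For $m\ge2$ let $G_m$ be the group of orthogonal maps that commute with all $G$-intertwiners $V^{\otimes k}\to V^{\otimes l}$, $k,l\le m$. These intertwiners include the flip and the bilinear pairing. By Tannaka--Krein duality (see \cite{Wo} and \cite[Section~1]{BS}), they generate all $G_m$-intertwiners between tensor powers under linear combinations, compositions, and tensor products, and $\bigcap_mG_m=G$. A decreasing sequence of compact Lie groups is stationary, so $G_m=G$ for some $m$. Thus \eqref{eq:nat} only needs to be checked for $k,l\le m$.

For $h\in\End(X)$ put $h^{(k)}:=h\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes h$ and $h^{(0)}:=0$. Let $\fl$ consist of the skew-adjoint $h$ with $h^{(l)}\Gamma(T)=\Gamma(T)h^{(k)}$ for all $T$ with $k,l\le m$. This is a closed Lie algebra, and $\exp(\fl)\subseteq\Gau(\aA)$. If $u=e^h\in\Gau(\aA)$ with $h$ skew-adjoint and $\|h\|<\pi/m$, then $h^{(k)}=\log(u^{\otimes k})$ for $k\le m$. Hence $h\in\fl$ by \eqref{eq:nat} and functional calculus.
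\end{proof}

Since $\fl$ is spanned by the logarithms of gauge transformations near $1$, every isometry of $X$ that normalizes $\Gau(\aA)$ normalizes $\fl$.

\section{Lifting a flow along a path}\label{sec:path}

In this section neither $G$ nor $\aA$ is subject to further restrictions.

\begin{Theorem}\label{thm:path}
For every flow on $\aB$, conditions {\rm(L1)} and {\rm(L2)} are equivalent.
\end{Theorem}

The proof needs two lemmas. Fix a bimodule $X$ and a closed real Lie algebra $\fl\subseteq\End(X)^{\rm skew}$. For $h,k\in\fl$ with $\|h\|+\|k\|<1/2$, the Baker--Campbell--Hausdorff series shows that $\log(e^he^k)\in\fl$, and
\begin{equation}\label{eq:bch}
\log(e^he^k)=h+k+O(\|h\|\|k\|),\qquad\|\log(e^he^k)\|\le\|h\|+\|k\|.
\end{equation}
The inequality holds because, in a faithful representation, $\|\log u\|$ is the supremum of the angles by which $u$ moves unit vectors. Implied constants in this section are absolute.

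Let $\mathcal G$ be the group of surjective linear isometries of $X$ normalizing $\fl$. Put $d(U,U'):=\|h\|$ if $U=e^hU'$ with $h\in\fl$ and $\|h\|<1/2$, and $d(U,U'):=1/2$ otherwise. By \eqref{eq:bch} this is a complete bi-invariant metric on $\mathcal G$. Letting $n\to\infty$ in $d(e^a,e^b)\le n\,d(e^{a/n},e^{b/n})$ gives
\begin{equation}\label{eq:lip}
d(e^a,e^b)\le\|a-b\|,\qquad a,b\in\fl.
\end{equation}
A \emph{covariant path} is a strongly continuous family $(U_t)$ in $\mathcal G$ such that $U_t$ is a $\beta_t$-unitary. If it is a 1-parameter group, we call it a \emph{covariant group}.

Almost homomorphisms of compact or amenable groups can be corrected by averaging~\cite{GKR,Ka}. Our defect is small only near the origin, so we average over shrinking intervals instead.

\begin{Lemma}\label{lem:split}
Let $(U_t)_{0\le t\le r}$ be a covariant path with $U_0=1$ and $d(U_sU_t,U_{s+t})\to0$ as $s,t\downarrow0$. Then there is a covariant group $(W_t)$ with $d(W_t,U_t)\to0$ as $t\downarrow0$.
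\end{Lemma}

\begin{proof}
For any covariant path $U$ on $[0,r]$ put $\Delta_U(s,t):=d(U_sU_t,U_{s+t})$ for $s+t\le r$. Suppose that $\Delta_U\le\ep$ with $\ep$ small. Write $U_sU_t=e^{z(s,t)}U_{s+t}$ with $\|z\|\le\ep$. The $\fl$-valued function $z$ is norm-continuous by \eqref{eq:frame}. Associativity and \eqref{eq:bch} give
\begin{equation}\label{eq:coc}
z(s,t)-U_sz(t,u)U_s^{-1}+z(s+t,u)=z(s,t+u)+O(\ep^2).
\end{equation}
Let $\ell:=r/2$, and for $s\le\ell$ put $b(s):=\ell^{-1}\int_0^\ell z(s,u)\,du$ and $U'_s:=e^{-b(s)}U_s$. Averaging \eqref{eq:coc} over $u\in[0,\ell]$, we find that the function $z'$ belonging to $U'$ is
\begin{align*}
z'(s,t)&=z(s,t)-b(s)-U_sb(t)U_s^{-1}+b(s+t)+O(\ep^2)\\
&=\frac1\ell\int_0^t\bigl(z(s,\ell+u)-z(s,u)\bigr)\,du+O(\ep^2).
\end{align*}
Hence
\[
\Delta_{U'}(s,t)\le\frac{4t}r\sup_u\Delta_U(s,u)+O(\ep^2),\qquad s+t\le r/2.
\]
In particular, $\Delta_{U'}\le3\ep$. Now apply the same construction to $U'$, with the order of all products reversed. It yields a covariant path $U''$ on $[0,r/4]$ with $d(U''_t,U_t)\le4\ep$ and
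\[
\Delta_{U''}(s,t)\le\frac{8s}r\sup_u\Delta_{U'}(u,t)+O(\ep^2)\le\frac{32st}{r^2}\,\ep+O(\ep^2).
\]
For $s+t\le r/32$ this is at most $\ep/64$, provided $\ep$ is below an absolute constant.

We shrink $r$ so that the given path has such an $\ep$, with $320\ep<1/2$, and iterate. This gives covariant paths $U^{(n)}$ on $[0,32^{-n}r]$ with $U^{(0)}=U$ and
\[
\Delta_{U^{(n)}}\le\ep_n:=64^{-n}\ep,\qquad d\bigl(U^{(n+1)}_t,U^{(n)}_t\bigr)\le4\ep_n.
\]
For $0\le t\le r$ put $W^{(n)}_t:=\bigl(U^{(n)}_{t/32^n}\bigr)^{32^n}$. By bi-invariance,
\[
d\bigl(W^{(n+1)}_t,W^{(n)}_t\bigr)\le32^{n+1}(4\ep_n+\ep_n)=160\,\ep\,2^{-n}.
\]
So $W^{(n)}$ converges uniformly to a covariant path $W$ with $d(W_t,U_t)\le320\ep$.

Consider the ordered product of the values of $U^{(n)}$ at the lengths of the intervals of a partition. Inserting one point changes it by at most $\ep_n$. Passing to a common refinement, we obtain $d\bigl(W^{(n)}_sW^{(n)}_t,W^{(n)}_{s+t}\bigr)\le3\cdot32^n\ep_n\to0$. Thus $W_sW_t=W_{s+t}$ for $s+t\le r$, and $W$ extends to a covariant group. Finally, $W_tU_t^{-1}\to1$ in norm and $d(W_t,U_t)<1/2$, so $d(W_t,U_t)\to0$.
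\end{proof}

For a covariant group $W$ and $h\in\fl$, let $W^h$ be the group whose generator is that of $W$ plus $h$. Results like the following are known for unitary cocycles in C$^*$-algebras~\cite{Ki} and for Abelian coefficients~\cite{MN}. We use a center of mass, as in~\cite{GKR}, in order to stay inside $\fl$.

\begin{Lemma}\label{lem:compare}
Let $W$ be a covariant group. The covariant groups $W'$ with $d(W'_t,W_t)\to0$ as $t\to0$ are exactly the groups $e^aW^h_te^{-a}$ with $a,h\in\fl$. These depend norm-continuously on $(a,h)$, uniformly for $|t|\le1$.
\end{Lemma}

\begin{proof}
We have $W^h_t=w_tW_t$, where $w_0=1$ and $\dot w_t=w_tW_thW_t^{-1}$. The coefficient $W_thW_t^{-1}$ is a norm-continuous curve in $\fl$. Approximating $w_t$ by products of exponentials gives $d(w_t,1)\le|t|\|h\|$. With \eqref{eq:lip} it follows that $e^aW^h_te^{-a}$ has the stated property. Continuity in $(a,h)$ follows from $\|W^h_t-W^k_t\|\le|t|\|h-k\|$.

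Conversely, put $u_t:=W'_tW_t^{-1}$. Fix a small $\ep>0$, and choose $\ell>0$ with $d(u_s,1)\le\ep$ for $|s|\le2\ell$. For $|t|<\ell$ and $a\in\fl$ with $\|a\|\le4\ep$ define
\[
\Phi(t,a):=\frac1\ell\int_t^{t+\ell}\log(e^{-a}u_s)\,ds\in\fl.
\]
This map is $C^1$, and $\|\Phi(t,0)\|\le\ep$. For small $\ep$, the Baker--Campbell--Hausdorff series shows that $a\mapsto a+\Phi(t,a)$ has derivative of norm at most $1/2$. Hence $\Phi(t,\cdot)$ has a unique zero $a(t)$. It satisfies $\|a(t)\|\le2\ep$ and is $C^1$ in $t$ by the implicit function theorem.

Since $u_{t+s}=u_tW_tu_sW_t^{-1}$, the element $\log(u_tW_te^{a(0)}W_t^{-1})$, whose norm is at most $3\ep$, is a zero of $\Phi(t,\cdot)$. So it equals $a(t)$, which means that
\[
e^{-a(0)}W'_te^{a(0)}=e^{-a(0)}e^{a(t)}W_t.
\]
The group on the left is therefore $W^h$, where $h\in\fl$ is the derivative of $e^{-a(0)}e^{a(t)}$ at $t=0$.
\end{proof}

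\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $(\varphi_t)$ be as in (L2). We may assume $\varphi_0=\id$. Choose complexified orthogonal representations $V_1\subseteq V_2\subseteq\cdots$ such that each irreducible representation occurs in some $V_n$. Let $K_n$ be the kernel of $V_n$, and put $\aA_n:=\aA^{K_n}$ and $X_n:=\Gamma(V_n)$. Let $\fl_n$ be the Lie algebra of Lemma~\ref{lem:gau} for $(\aA_n,G/K_n)$. We first replace the $\fl_n$ by subalgebras for which the restriction maps have dense range.

Call a closed Lie subalgebra $\fl\subseteq\fl_n$ \emph{large} if, for every continuous path $(c_\tau)_{0\le\tau\le1}$ in $\Gau(\aA)$ with $c_0=\id$, we have $\log(c_\tau)_{X_n}\in\fl$ for all small $\tau$. For instance, $\fl_n$ is large. If $\fl$ is large, every path in $\Gau(\aA)$ is continuous on $X_n$ for the metric defined by $\fl$. Consequently
\begin{equation}\label{eq:large}
\log(c_1)_{X_n}\in\fl\qquad\text{whenever } c_0=\id \text{ and } \|(c_\tau)_{X_n}-1\|<1/8\text{ for all }\tau,
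\end{equation}
because by \eqref{eq:bch} the set of $\tau$ with $\log(c_\tau)_{X_n}\in\fl$ is open and closed. Conversely, \eqref{eq:large} implies that $\fl$ is large. So the intersection $\fm_n$ of all large subalgebras is large. It is normalized by $\Aut_G(\aA)$. The preimage of $\fm_n$ in $\fl_{n+1}$ is large, and so is the closure of the image of $\fm_{n+1}$ in $\fl_n$. Hence restriction maps $\fm_{n+1}$ onto a dense subspace of $\fm_n$.

Let $d_n$ be the metric defined by $\fm_n$. Call a lift $(\psi_t)$ of the flow to $\aA_n$ \emph{adapted} if $d_n((\psi_t)_{X_n},(\varphi_t)_{X_n})\to0$ as $t\downarrow0$. Applying \eqref{eq:large} to $c_\tau=\varphi_{\tau s}\varphi_{\tau t}\varphi_{\tau(s+t)}^{-1}$ verifies the hypothesis of Lemma~\ref{lem:split}. For small $t>0$, the resulting $W_t$ differs from $(\varphi_t)_{X_n}$ by an element of $\exp(\fm_n)\subseteq\Gau(\aA_n)$. So each $\aA_n$ carries an adapted flow, by Lemma~\ref{lem:gen}.

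Let $\psi^{(n)}$ be adapted on $\aA_n$, and take any adapted $\psi'$ on $\aA_{n+1}$. The restriction of $\psi'$ to $\aA_n$ is adapted. By Lemma~\ref{lem:compare}, $\psi^{(n)}$ is obtained from this restriction by means of some $a,h\in\fm_n$. Approximate $a$ and $h$ by restrictions of $a',h'\in\fm_{n+1}$, and put $\psi^{(n+1)}:=e^{a'}(\psi')^{h'}e^{-a'}$. This flow is adapted, and we can arrange that
\[
\bigl\|(\psi^{(n+1)}_t)_{X_n}-(\psi^{(n)}_t)_{X_n}\bigr\|\le2^{-n},\qquad|t|\le1.
\]
For each $k$, the groups $(\psi^{(n)}_t)_{X_k}$ then converge in norm, locally uniformly in $t$. The limits satisfy \eqref{eq:nat} and define compatible flows on the $\aA_k$. As $\bigcup_k\aA_k$ is dense in $\aA$, this proves (L1).
\end{proof}

Smoothness of a factor system can now be derived rather than assumed.

\begin{Corollary}\label{cor:smooth}
A flow satisfies {\rm(L2)} if and only if some factor system of $(\aA,G,\alpha)$ is smooth for it and admits a solution of \eqref{eq:H1} and \eqref{eq:H2}.
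\end{Corollary}

\begin{proof}
Given (L2), lift the flow. Convolution along the lift approximates $s(\sigma)$ by a smooth element $s'$ with the same equivariance, and $s'(s'^*s')^{-1/2}$ is a smooth equivariant isometry. Now apply \cite[Lemma~6.2]{SW}. The converse is \cite[Lemma~6.3]{SW}.
\end{proof}

\section{Lifting a flow from its automorphisms}\label{sec:point}

We include a subgroup in the next statement for use with profinite groups.

\begin{Theorem}\label{thm:point}
Let $G$ be Lie, let $\aA$ be separable, and let $K$ be an open normal subgroup of $G$. If each member of a flow $(\beta_t)$ on $\aA^K$ extends to an element of $\Aut_G(\aA)$, then the flow extends to a flow in $\Aut_G(\aA)$. In particular, taking $K=G$, {\rm(L3)} implies {\rm(L1)}.
\end{Theorem}

We use the following case of Michael's selection theorem \cite[Theorem~1.2]{Mi}. Let $q$ be a continuous open map from a complete metric space $E$ onto $\R$. Suppose that every neighborhood $O$ of a point of $E$ contains a neighborhood $O'$ of that point such that, for every $t$, any two points of $O'\cap q^{-1}(t)$ are joined by a path in $O\cap q^{-1}(t)$. Then every point of $q^{-1}(0)$ lies on a continuous section of $q$ defined near $0$.

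\begin{proof}
Choose $V$ as in Lemma~\ref{lem:gau} and containing the regular representation of $G/K$. Let $X'$ be the corresponding summand of $X$. The group
\[
E:=\{(t,\varphi)\in\R\times\Aut_G(\aA):\varphi|_{\aA^K}=\beta_t\}
\]
is Polish. Its projection $q$ to $\R$ is surjective, and hence open by the open mapping theorem for Polish groups. The kernel $N$ consists of the gauge transformations that are trivial on $X'$. Put $\fl':=\{h\in\fl:h|_{X'}=0\}$. By Lemma~\ref{lem:gau}, the exponential maps small balls in $\fl'$ onto a neighborhood basis of $1$ in $N$. So $N$ is locally path connected.

The fibers of $q$ are the cosets of $N$, and so Michael's theorem applies. It gives a continuous section $t\mapsto(t,\varphi_t)$ near $0$ with $\varphi_0=\id$. The path $(\varphi_t)_X$ satisfies the hypothesis of Lemma~\ref{lem:split} for $\fl'$. We obtain a flow $(\psi_t)$ in $\Aut_G(\aA)$ with $\psi_t\in N\varphi_t$ for small $t>0$. It extends $(\beta_t)$.
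\end{proof}

\section{Profinite groups and groups of rank at most one}\label{sec:rank}

\begin{Theorem}\label{thm:rank}
Let $G$ be profinite or a Lie group of rank at most one, and let $\aA$ be separable. Then {\rm(L4)} implies {\rm(L1)}.
\end{Theorem}

We divide the proof into lemmas on finite extensions and on connected groups. In view of Theorem~\ref{thm:point}, the group law may be ignored in these. A \emph{germ} is a family of $^*$-automorphisms, indexed by $t$ near $0$, that tends to the identity as $t\to0$. Given a germ $(\beta_t)$ on $\aB$, we call a bimodule \emph{stable} if for small $t$ it carries $\beta_t$-maps $U_t$ tending strongly to $1$. These are uniformly bounded near $t=0$ by \eqref{eq:frame}. Stability passes to direct sums and, by compression, to summands.

\begin{Lemma}\label{lem:stable}
Such maps $U_t$ are bijective for small $t$ and can be replaced by $\beta_t$-unitaries. If $\aA$ is separable and $(\beta_t)$ is a flow satisfying {\rm(L4)}, then every $\Gamma(V)$ is stable.
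\end{Lemma}

\begin{proof}
The $\beta_t^{-1}$-maps $U_t^*y:=\sum_ix_i\beta_t^{-1}(\langle U_tx_i,y\rangle)$ satisfy $\langle U_tx,y\rangle=\beta_t(\langle x,U_t^*y\rangle)$ and tend strongly to $1$. So $U_t^*U_t$ and $U_tU_t^*$ tend to $1$ in norm, and $U_t(U_t^*U_t)^{-1/2}$ is as required.

Under (L4), the pairs $(t,U)$ with $U$ a $\beta_t$-unitary on $\Gamma(V)$ form a Polish group in the strong topology, which projects onto $\R$. The projection is open, and this gives stability.
\end{proof}

\subsection{Finite extensions}

Let $D$ be a finite-dimensional C$^*$-algebra with an action of $G$, and put $\aQ:=(\aA\otimes D)^G=\Gamma(D)$. Its C$^*$-norm and its module norm are equivalent. For $D=C(G/K)$ with $K$ open and normal we get $\aQ\cong\aA^K$. By averaging, $D$ has an invariant separability element in $D\otimes D$. Viewed in $\Gamma(D\otimes D)=\aQ\otimes_\aB\aQ$, it is a finite sum $\sum_ia_i\otimes b_i$ with
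\begin{equation}\label{eq:sep}
\sum\nolimits_ia_ib_i=1,\qquad\sum\nolimits_ixa_i\otimes b_i=\sum\nolimits_ia_i\otimes b_ix\quad(x\in\aQ).
\end{equation}
The next proof is a relative form of Johnson's iteration~\cite{Jo}.

\begin{Lemma}\label{lem:finite}
If the $\aB$-bimodule $\aQ$ is stable, then $(\beta_t)$ extends to a germ on $\aQ$. If a finite group $F$ acts on $\aQ$, preserves $\aB$, and commutes there with all $\beta_t$, then the extension can be chosen $F$-equivariant.
\end{Lemma}

\begin{proof}
As $\aB$ is a summand of $\aQ$, we may assume $U_t(1)=1$. The group $F\times\Z/2$ acts isometrically on $\beta_t$-maps, by conjugation and by $U^\dagger(x):=U(x^*)^*$. By averaging we may assume that $U_t$ is invariant.

For an invariant unital $\beta_t$-map $U$ put $c(x,y):=U(xy)-U(x)U(y)$ and $\ep:=\|c\|$. Then $c$ is a $\beta_t$-map on $\aQ\otimes_\aB\aQ$. So for $U=U_t$ we have $\ep\to0$ as $t\to0$, by \eqref{eq:frame}. Expanding shows that
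\[
c(a,xy)-c(ax,y)-c(a,x)U(y)=-U(a)c(x,y).
\]
Put $S(x):=\sum_iU(a_i)c(b_i,x)$. By \eqref{eq:sep} this is a $\beta_t$-map with $S(1)=0$ and $\|S\|=O(\ep)$. Here the constants depend only on the $a_i$, the $b_i$, and a bound for $\|U\|$. For $x,y$ in the unit ball, \eqref{eq:sep} also gives
\[
U(x)S(y)=\sum\nolimits_iU(a_i)c(b_ix,y)+O(\ep^2),\qquad\sum\nolimits_iU(a_i)U(b_i)=1+O(\ep).
\]
Combining these identities yields
\[
c(x,y)+S(xy)-U(x)S(y)-S(x)U(y)=O(\ep^2).
\]
Since $U$ is invariant, this estimate holds for every transform of $S$ under $F\times\Z/2$, and hence for their mean $\bar S$. Thus $U+\bar S$ is invariant, unital, and multiplicative up to $O(\ep^2)$.

For small $t$, iteration from $U_t$ converges to an invariant, unital, multiplicative $\beta_t$-map $\psi_t$, and $\|\psi_t-U_t\|\to0$ as $t\to0$. It is bijective for small $t$ by Lemma~\ref{lem:stable}.
\end{proof}

\begin{Lemma}\label{lem:base}
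Let $K$ be an open normal subgroup, and let $(\psi_t)$ be a germ on $\aA^K$ extending $(\beta_t)$. If all $\Gamma(V)$ are stable, then $(\aA\otimes V)^K$ is stable for $(\psi_t)$ for every representation $V$ of $K$.
\end{Lemma}

\begin{proof}
As stability passes to summands, we may assume that $V$ is a representation of $G$. As a $\aB$-bimodule, $(\aA\otimes V)^K$ is $\Gamma(C(G/K)\otimes V)$, with an equivalent norm. So it carries $\beta_t$-maps $U_t\to1$. By \eqref{eq:sep} for $\aQ=\aA^K$, the maps
\[
x\mapsto\sum\nolimits_{i,j}\psi_t(a_i)\,U_t(b_ixa_j)\,\psi_t(b_j)
\]
are $\psi_t$-maps tending strongly to $1$.
\end{proof}

\subsection{Connected groups}

A \emph{fundamental solution} on a bimodule $X$ is a bimodule map $R\colon\aB\to X\otimes_\aB X$ with
\begin{equation}\label{eq:fund}
R^*R=2,\qquad(R^*\otimes1)(1\otimes R)=-1.
\end{equation}
Every bimodule map $R'\colon\aB\to X\otimes_\aB X$ is then $(1\otimes T)R$ for a unique $T\in\End(X)$, namely $T=-(R^*\otimes1)(1\otimes R')$. Thus $(S\otimes1)R=(1\otimes S^\vee)R$ defines a bounded unital antihomomorphism $S\mapsto S^\vee$ of $\End(X)$. We put $\phi(S):=R^*(1\otimes S)R$.

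The proof of the next lemma uses the weighted graphs of De Commer and Yamashita~\cite{DCY}. The uniqueness of the weights also follows from their classification of fair and balanced $2$-graphs.

\begin{Lemma}\label{lem:graph}
Let $R$ be a fundamental solution.
\begin{enumerate}\itemsep=0pt
\item[$1.$] If $(1\otimes T)R$ is also a fundamental solution, then $T$ is unitary.
\item[$2.$] $(S^*)^\vee=(S^\vee)^*$ for all $S\in\End(X)$.
\item[$3.$] If $h,k\in\End(X)$ are self-adjoint with $h^\vee=-h$, $k^\vee=-k$, and $\phi(h)=\phi(k+2h^2)=0$, then $h=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For Hilbert space representations $H,H'$ of $\aB$ and $\xi\in\Hom_\aB(H',X\otimes_\aB H)$ put
\[
J\xi:=(1\otimes\xi^*)(R\otimes1_H)\in\Hom_\aB(H,X\otimes_\aB H').
\]
By \eqref{eq:fund}, $J^2=-1$ and $\|J\xi\|\le\sqrt2\|\xi\|$. Hence also $\|J\xi\|\ge\|\xi\|/\sqrt2$.

Let $H_v$ run through the irreducible representations of $\aB$, up to equivalence. On $\End_\aB(X\otimes_\aB H_v)$, the positive functional $S\mapsto(R^*\otimes1)(1\otimes S)(R\otimes1)$ has norm $2$. Its value at a non-zero projection $\xi\xi^*$ is $\|J\xi\|^2\ge1/2$. So $X\otimes_\aB H_v$ is a sum of at most four irreducible representations. The algebra $\End(X)$ acts faithfully on the family of finite-dimensional Hilbert spaces $H_{vw}:=\Hom_\aB(H_w,X\otimes_\aB H_v)$. We write $S_{vw}$ for the action of $S$. The maps $J\colon H_{vw}\to H_{wv}$ are antilinear bijections, and the operators $\lambda_{vw}:=J^*J$ on $H_{vw}$ satisfy
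\[
\sum\nolimits_w\Tr\lambda_{vw}=2,\qquad\Tr\lambda_{wv}=\Tr\lambda_{vw}^{-1}.
\]
We claim that each $\lambda_{vw}$ is a scalar depending only on $X$.

Join $v$ and $w$ by an edge if $H_{vw}\ne0$. If $\dim H_{vw}\ge2$, then $\Tr(\lambda_{vw}+\lambda_{vw}^{-1})\le4$ forces $\dim H_{vw}=2$ and $\lambda_{vw}=1$, and $\{v,w\}$ is a connected component. This covers loops, because $J^2=-1$ makes $\dim H_{vv}$ even. The other components are simple graphs with scalar weights satisfying
\begin{equation}\label{eq:rec}
\lambda_{vw}^{-1}=\lambda_{wv}=2-\sum\nolimits_{u\ne v}\lambda_{wu}.
\end{equation}
Call a directed edge $(v,w)$ \emph{finite} if the non-backtracking paths beginning with it have bounded length. For such an edge, \eqref{eq:rec} and induction on the maximal length show that the graph determines $\lambda_{vw}$ and $\lambda_{wv}$. If $(v,w)$ begins a non-backtracking path of length $n$, then \eqref{eq:rec} gives $\lambda_{vw}\ge n/(n+1)$ by induction. So if neither $(v,w)$ nor $(w,v)$ is finite, both weights are at least $1$, and hence equal to $1$. This proves the claim.

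1. The map $J$ belonging to $(1\otimes T)R$ is $\xi\mapsto J(T^*\xi)$. By the claim, each $T^*_{vw}$ is isometric, and hence unitary.

2. The definition of $S^\vee$ gives $(S^\vee)^*_{vw}=J^{-1}S_{wv}J$. The assertion follows because $J$ is a multiple of an antiunitary on each $H_{vw}$.

3. The element $\phi(S)$ acts on $H_v$ by the scalar $\sum_w\lambda_{vw}\Tr S_{vw}$. By the formula in part~2, $\Tr h_{wv}=-\Tr h_{vw}$, and likewise for $k$. If $\dim H_{vw}=2$, adding the equations $\phi(k+2h^2)=0$ at $v$ and at $w$ gives $h_{vw}=0$.

In a simple component, $\phi(h)=0$ and induction show that $h$ vanishes on finite edges and their reverses. Any other edge lies on a two-sided infinite non-backtracking path $(v_n)_{n\in\Z}$. All weights on this path are $1$, so $v_n$ has no neighbors except $v_{n\pm1}$. Write $h_n$ and $k_n$ for the values of $h$ and $k$ on $(v_n,v_{n+1})$. The equations at $v_n$ read $h_n=h_{n-1}$ and $k_n-k_{n-1}=-4h_0^2$. As $|k_n|\le\|k\|$, all $h_n$ vanish.
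\end{proof}

\begin{Lemma}\label{lem:conn}
Let $G$ be $\T$, $\SU(2)$, or $\SO(3)$. If all $\Gamma(V)$ are stable for a germ $(\beta_t)$, then the germ lifts to a germ in $\Aut_G(\aA)$.
\end{Lemma}

\begin{proof}
\emph{The case $G=\T$.} Let $Y\subseteq\aA$ be the isotypic component of degree one, with $\beta_t$-unitaries $U_t\to1$. Applying $U_t$ to $(xy^*)z=x\langle y,z\rangle$ and using $YY^*=\aB$, we get $U_t(x)U_t(y)^*=\beta_t(xy^*)$. Extend $U_t$ to $X:=Y\oplus Y^*$ by $U_t(y^*):=U_t(y)^*$. Here $X=\Gamma(\C_{-1}\oplus\C_1)$, where $\C_n$ is the character of degree $n$. The intertwiners in \eqref{eq:nat} are generated by the two projections, the isomorphisms $\C_{\pm1}\otimes\C_{\mp1}\to\C$, and their inverses. So Lemma~\ref{lem:gen} applies.

\emph{The case $G=\SU(2)$.} Let $X:=\Gamma(\C^2)$, with $\beta_t$-unitaries $U_t\to1$. The vector $e_1\otimes e_2-e_2\otimes e_1$ induces a fundamental solution $R$. This vector and its adjoint generate all intertwiners between tensor powers of $\C^2$ (see \cite[Section~1]{DCY}). Now
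\[
(U_t\otimes U_t)R\beta_t^{-1}=(1\otimes T_t)R
\]
is another fundamental solution, and $T_t\to1$. The second equation in \eqref{eq:fund} for this solution says that $T_t(T_t^*)^\vee=1$. By Lemma~\ref{lem:graph}, $T_t$ is unitary, and so $T_t^\vee=T_t$. For small $t$ the power series $S_t:=T_t^{-1/2}$ is a unitary with $S_t^\vee=S_t$. Hence
\[
(S_t\otimes S_t)(1\otimes T_t)R=(1\otimes S_tT_tS_t^\vee)R=R.
\]
Thus $S_tU_t$ satisfies \eqref{eq:nat} and tends to $1$. Note that only the stability of $\Gamma(\C^2)$ was used.

\emph{The case $G=\SO(3)$.} Let $\SU(2)$ act diagonally on $\tilde\aA:=\aA\otimes\cL(\C\oplus\C^2)$, by conjugation on the second factor. The fixed point algebra is $\aB\oplus\aQ$ with $\aQ:=(\aA\otimes\cL(\C^2))^G$. Since $\C^2$ is self-dual,
\begin{equation}\label{eq:so3}
(\tilde\aA\otimes\C^2)^{\SU(2)}\cong{}_\aB\aQ_\aQ\oplus{}_\aQ\aQ_\aB,
\end{equation}
where the subscripts indicate the summands of $\aB\oplus\aQ$ that act. The unit $x_0$ of the first summand has $x_0x_0^*$ equal to the projection onto $\C\otimes\C^2$. The second summand is $\Gamma(\C^2\otimes\C^2)$, so it contains elements $x_i$ for which $\sum_ix_ix_i^*$ is the complementary projection. Hence the action on $\tilde\aA$ is free.

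Lemma~\ref{lem:finite} extends $(\beta_t)$ to a germ $(\psi_t)$ on $\aQ$. The maps $\psi_t\oplus\psi_t$ show that \eqref{eq:so3} is stable for $\beta_t\oplus\psi_t$. By the previous case this germ lifts to $\tilde\aA$. The lift fixes $1\oplus0\in\aB\oplus\aQ$ and therefore restricts to the corner $\aA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
All $\Gamma(V)$ are stable by Lemma~\ref{lem:stable}.

First let $G$ be Lie, and put $K:=G^0$ and $F:=G/K$. Lemma~\ref{lem:finite} extends $(\beta_t)$ to an $F$-equivariant germ $(\psi_t)$ on $\aA^K$. By Lemmas~\ref{lem:base} and~\ref{lem:conn}, this extends to a germ $(\varphi_t)$ in $\Aut_K(\aA)$; for trivial $K$ take $\varphi_t=\psi_t$.

It remains to achieve $G$-equivariance. Apply Lemma~\ref{lem:gau} to $(\aA,K)$, using the restriction of a faithful orthogonal representation of $G$. The group $F$ acts on $\Aut_K(\aA)$ by conjugation. On $X=(\aA\otimes V)^K$ this action is implemented by the isometries $\alpha_g\otimes g$, so it preserves $\fl$ and $d$. The gauge transformations $g(\varphi_t)\varphi_t^{-1}$ of $(\aA,K)$ tend to $1$. For small $t$ they are therefore of the form $e^{h_g}$ with $h_g\in\fl$ and $\ep:=\max_g\|h_g\|$ small. By \eqref{eq:bch},
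\[
h_{gg'}=g(h_{g'})+h_g+O(\ep^2).
\]
The mean $\bar h$ of the $h_g$ thus satisfies $\bar h=g(\bar h)+h_g+O(\ep^2)$. Replacing $\varphi_t$ by $e^{\bar h}\varphi_t$ replaces $\ep$ by $O(\ep^2)$. Iteration converges to an $F$-invariant lift of $\psi_t$, which lies in $\Aut_G(\aA)$. So $\beta_t$ lifts for small $t$, and hence for all $t$. Theorem~\ref{thm:point} now gives (L1).

Next let $G$ be profinite, with open normal subgroups $G=K_0\supseteq K_1\supseteq\cdots$ of trivial intersection. Suppose that the flow has been lifted to $\aA^{K_n}$. By Lemma~\ref{lem:base}, the $\aA^{K_n}$-bimodule $\aA^{K_{n+1}}\cong(\aA\otimes C(K_n/K_{n+1}))^{K_n}$ is stable. Apply Lemma~\ref{lem:finite} to $(\aA,K_n)$ with $F=G/K_{n+1}$. It shows that the members of the flow extend $G$-equivariantly to $\aA^{K_{n+1}}$ for small $t$, and hence for all $t$. By Theorem~\ref{thm:point} for $(\aA^{K_{n+1}},G/K_{n+1})$, the flow extends. The union of the $\aA^{K_n}$ is dense, so induction gives (L1).
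\end{proof}

\section{The Atiyah sequence without the cocycle equation}\label{sec:der}

Let $\aB_0$ and $\aA_0$ be as in Section~2. We do not assume that $\aA$ is separable or that the derivation generates a flow.

\begin{Theorem}\label{thm:der}
Let $G$ be profinite or a Lie group of rank at most one. A $^*$-derivation $\delta$ of $\aB_0$ lifts to $\aA_0$ if and only if \eqref{eq:H1} has a solution for each $\sigma\in\Irr(G)$. In particular, the last term of \eqref{eq:atiyah} does not depend on $\omega$.
\end{Theorem}

\begin{proof}
Necessity is part of \cite[Corollary~7.1]{SW}. For the converse we only use that $\aA_0$ is a dense invariant unital $^*$-subalgebra of $\aA_f$ containing the entries of elements that witness freeness. This property passes to $(\aA_0,K)$ for open $K$, and to the algebra $\aA_0\otimes\cL(\C\oplus\C^2)$ used for $\SO(3)$.

\emph{Connections.} Put $\Gamma_0(V):=(\aA_0\otimes V)^G$. A \emph{connection} on it is a linear map with
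\[
\nabla(bxb')=\delta(b)xb'+b\nabla(x)b'+bx\delta(b').
\]
Let $p:=\gamma_\sigma(1)$, and let $H$ solve \eqref{eq:H1}. Taking $b=1$ and using $p\delta(p)p=0$ gives $p(H+H^*)p=0$. With this, \eqref{eq:H1} shows that $\xi\mapsto p(\delta\xi+H^*\xi)$ is a connection on $p(\aB_0\otimes\hH_\sigma)\cong\Gamma_0(V_\sigma)$. Connections pass to sums, summands, and tensor products. So every $\Gamma_0(V)$ has one.

For any connection, $\delta\langle x,y\rangle-\langle\nabla x,y\rangle-\langle x,\nabla y\rangle=\langle x,Sy\rangle$ with a self-adjoint bimodule map $S$. Adding $S/2$ to $\nabla$ makes the left side vanish. We then call $\nabla$ \emph{metric}.

Let $V$ be as in Lemma~\ref{lem:gen}, and let $\nabla^{(k)}$ be the induced connection on $\Gamma_0(V)^{\otimes k}$, with $\nabla^{(0)}=\delta$. If these commute with all $\Gamma(T)$, then \eqref{eq:recon}, with $\nabla$ in place of $U$, defines an equivariant derivation $\hat\delta$ of $\aA_0$ extending $\delta$. Its symmetrization $(\hat\delta+\hat\delta^\dagger)/2$ is a lift.

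\emph{Finite extensions.} For $\aQ_0:=(\aA_0\otimes D)^G$, the identities \eqref{eq:sep} hold in $\aQ_0\otimes_{\aB_0}\aQ_0$. Given a connection on $\aQ_0$, put $c(x,y):=\nabla(xy)-\nabla(x)y-x\nabla(y)$. This is a bimodule map on $\aQ_0\otimes_{\aB_0}\aQ_0$ with
\[
c(a,xy)-c(ax,y)-c(a,x)y=-a\,c(x,y).
\]
By \eqref{eq:sep}, $\delta'(x):=\nabla(x)+\sum_ia_ic(b_i,x)$ is both a connection and a derivation. So it extends $\delta$. Averaging makes it a $^*$-derivation, equivariant for any finite group that acts on $\aQ_0$, preserves $\aB_0$, and commutes with $\delta$.

Now take $\aQ_0=\aA_0^K$ with $K$ open and normal, and let $V$ be a representation of $G$. The $\aB_0$-bimodule $(\aA_0\otimes V)^K\cong\Gamma_0(C(G/K)\otimes V)$ has a connection $\nabla$. For any derivation $\delta'$ of $\aQ_0$ extending $\delta$, \eqref{eq:sep} shows that
\[
x\mapsto\sum\nolimits_i\delta'(a_i)b_ix+\sum\nolimits_{i,j}a_i\nabla(b_ixa_j)b_j+\sum\nolimits_jxa_j\delta'(b_j)
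\]
is a connection for $\delta'$. Compression gives such connections for all representations of $K$.

For profinite $G$, these two steps extend $\delta$ equivariantly along $\aA_0=\bigcup_n\aA_0^{K_n}$. For Lie $G$, they reduce the problem to $G^0$, since a $G^0$-equivariant extension of $\delta$ can be averaged over $G/G^0$.

\emph{The case $G=\T$.} Take a metric connection on the component $Y_0$ of degree one. Applying it to $(xy^*)z=x\langle y,z\rangle$ gives $\delta(xy^*)=\nabla(x)y^*+x\nabla(y)^*$. With $\nabla(y^*):=\nabla(y)^*$, the connection on $Y_0\oplus Y_0^*$ commutes with the generating intertwiners listed in Lemma~\ref{lem:conn}.

\emph{The case $G=\SU(2)$.} Take a metric connection on $X_0:=\Gamma_0(\C^2)$. For a bimodule map $T\colon X_0^{\otimes m}\to X_0^{\otimes n}$ put $\dot T:=\nabla^{(n)}T-T\nabla^{(m)}$. This is again a bimodule map. The operation commutes with adjoints and obeys the Leibniz rule for compositions and tensor products. All these bimodule maps are given by matrices over $\aB_0$, so they extend to the completions and Lemma~\ref{lem:graph} applies to them.

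Write $\dot R=(1\otimes h)R$. Differentiating the second equation in \eqref{eq:fund} gives $h+(h^*)^\vee=0$, and so $h^\vee=-h^*$ by Lemma~\ref{lem:graph}(2). The skew-adjoint part $h_-$ of $h$ thus satisfies $h_-^\vee=h_-$. Replacing $\nabla$ by the metric connection $\nabla-h_-/2$ replaces $h$ by $h-h_-$. We may therefore assume that $h=h^*=-h^\vee$.

Put $k:=\dot h$, which is self-adjoint. Differentiating $(h\otimes1+1\otimes h)R=0$ gives $k^\vee=-k$, because $1\otimes h$ commutes with $h\otimes1+1\otimes h$. Differentiating $R^*R=2$ twice gives $\phi(h)=0$ and $\phi(k+2h^2)=0$. By Lemma~\ref{lem:graph}(3), $h=0$. Hence $\nabla$ commutes with $R$ and $R^*$, and so with all intertwiners.

\emph{The case $G=\SO(3)$.} Extend $\delta$ to a $^*$-derivation $\delta'$ of $\aQ_0=(\aA_0\otimes\cL(\C^2))^G$. Then $\delta'\oplus\delta'$ is a connection for $\delta\oplus\delta'$ on the algebraic version of \eqref{eq:so3}. The previous case gives a lift to $\aA_0\otimes\cL(\C\oplus\C^2)$. It annihilates $1\oplus0$ and so restricts to the corner $\aA_0$.
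\end{proof}

\section{Counterexamples for all other groups}\label{sec:ex}

The following theorem completes the proof of the Main Theorem.

\begin{Theorem}\label{thm:ex}
Let $G$ be neither profinite nor a Lie group of rank at most one. There are a separable free system $(\aA,G,\alpha)$ with commutative base, a flow $(\beta_t)$ on $\aB$, and a smooth factor system with the following properties:
\begin{enumerate}\itemsep=0pt
\item[$1.$] Each $\gamma_\sigma$ commutes with the flow. Thus {\rm(L4)} holds, and $H=0$ solves \eqref{eq:H1}.
\item[$2.$] Neither the flow nor its generator on $\aB^\infty$ lifts.
\item[$3.$] If $G$ is not Lie, then every $\beta_t$ lifts.
\end{enumerate}
\end{Theorem}

We construct the example for an Abelian subgroup and then induce. The obstruction in part~2 is of the cohomological kind found in~\cite{BCER}. For part~3 we choose a non-trivial real cohomology class all of whose exponentials are trivial.

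\begin{Lemma}\label{lem:sub}
The group $G$ has a maximal Abelian subgroup $K$ whose dual $\Lambda$ has the following property. If $G$ is Lie, then $\Lambda$ has torsion-free rank at least two. Otherwise, $\Lambda$ is not finitely generated and has an element of infinite order.
\end{Lemma}

\begin{proof}
These properties persist when a closed Abelian subgroup is enlarged, so we may ignore maximality. Let $T$ be a maximal connected Abelian subgroup of $G^0$. Every element of $G^0$ is conjugate into $T$ \cite[Theorem~9.32]{HM}, so $T\ne1$. If $G$ is Lie, or if $T$ is not Lie, then $T$ will do.

In the remaining case, choose a closed normal subgroup $N$ of $G$ with $G/N$ Lie and $N\cap T=1$. Then $N\cap G^0=1$, so $N$ is profinite and commutes with $T$. It is infinite because $G$ is not Lie. By Zelmanov's theorem~\cite{Ze}, every infinite profinite group has an infinite Abelian subgroup. The product of $T$ with the closure of such a subgroup of $N$ will do.
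\end{proof}

Fix $\lambda_0\in\Lambda$ and a homomorphism $\chi\colon\Lambda\to\Q$ with $\chi(\lambda_0)=1$. We give $\Q$ the discrete topology. We need a compact metrizable $\Lambda$-space $Y$, on which $\lambda_0$ acts trivially, and a map $c\colon\Lambda\to C(Y,\Q)$ with
\begin{equation}\label{eq:c}
c(\lambda+\mu)=c(\lambda)+\lambda.c(\mu),\qquad c(\lambda_0)=0,\qquad\sup\nolimits_\lambda\|c(\lambda)\|_\infty=\infty.
\end{equation}
If $G$ is Lie, let $Y$ be a point and $c$ a non-zero homomorphism vanishing at $\lambda_0$. Otherwise, exhaust $\Lambda$ by finitely generated subgroups $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ containing $\lambda_0$. Let $Y:=\prod_n\{0,1\}^{\Lambda/\Lambda_n}$ with the shift action, and let $f_n$ be the coordinate at the trivial coset in the $n$-th factor. Put
\[
c(\lambda):=\sum\nolimits_n(\lambda.f_n-f_n).
\]
This is a finite sum, and $\|c(\lambda)\|_\infty\ge m$ if $\lambda\notin\Lambda_m$. So \eqref{eq:c} holds.

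Let $\aB:=C(\Omega)$ with $\Omega:=\widehat\Q\times\widehat\Q\times Y\times\T^{\mathbb N}$. Write $w_q$ and $z_q$, $q\in\Q$, for the characters of the first two factors. Let $\Lambda$ act by
\[
\lambda.w_q=w_q,\qquad\lambda.z_q=e^{iq\chi(\lambda)}z_q,
\]
by the given action on $Y$, and by translations on $\T^{\mathbb N}$ through an injective homomorphism. The action on $\Omega$ is free. It commutes with the flow given by $\beta_t(w_q):=e^{itq}w_q$ and by the identity on the other factors. For $f\in C(Y,\Q)$, let $w_f$ and $z_f$ be the unitaries in $\aB$ equal to $w_q$ and $z_q$ where $f=q$.

The function $\kappa(\lambda,\mu):=\chi(\lambda)\,\lambda.c(\mu)$ is a normalized 2-cocycle. Let $\aA'$ be the twisted crossed product generated by $\aB$ and unitaries $u_\lambda$ with
\[
u_\lambda bu_\lambda^*=\lambda.b,\qquad u_\lambda u_\mu=w_{\kappa(\lambda,\mu)}u_{\lambda+\mu}.
\]
It carries the dual action $\alpha'_k(u_\lambda)=\lambda(k)u_\lambda$ of $K$. The lifts of $\beta_t$ are the maps $u_\lambda\mapsto v(\lambda)u_\lambda$, where the unitaries $v(\lambda)\in\aB$ satisfy
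\begin{equation}\label{eq:v}
v(\lambda)\,(\lambda.v(\mu))\,v(\lambda+\mu)^*=e^{it\kappa(\lambda,\mu)}.
\end{equation}

\begin{Lemma}\label{lem:ab}
The flow does not lift to $\aA'$. If $G$ is not Lie, then every $\beta_t$ lifts to $\aA'$.
\end{Lemma}

\begin{proof}
A lifted flow gives solutions $v_t$ of \eqref{eq:v} that are continuous in $t$, with $v_0=1$. Write $v_t=e^{ih_t}$, where $h_t(\lambda)\in C(\Omega,\R)$ is continuous in $t$ and $h_0=0$. By continuity, $h:=h_1$ satisfies $h(\lambda)+\lambda.h(\mu)-h(\lambda+\mu)=\kappa(\lambda,\mu)$. Hence
\[
c(\mu)=\kappa(\lambda_0,\mu)-\kappa(\mu,\lambda_0)=\bigl(\lambda_0.h(\mu)-h(\mu)\bigr)+\bigl(h(\lambda_0)-\mu.h(\lambda_0)\bigr).
\]
Average over the translates by $0,\lambda_0,\dots,(n-1)\lambda_0$, and let $n\to\infty$. The left side is unchanged and the first bracket tends to $0$. So $\|c(\mu)\|_\infty\le2\|h(\lambda_0)\|_\infty$ for all $\mu$, contrary to \eqref{eq:c}.

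Now suppose that $G$ is not Lie, and fix $t$. Choose $q_n\in\Q$ with $\sum_n|q_n-t|<\infty$, and put
\[
v_n(\lambda):=e^{-it\chi(\lambda)\,\lambda.f_n}\,(\lambda.z_{q_nf_n})\,z_{q_nf_n}^*
=e^{i(q_n-t)\chi(\lambda)\,\lambda.f_n}\,z_{q_n(\lambda.f_n-f_n)}.
\]
By the first expression, the left side of \eqref{eq:v} for $v_n$ is $\exp\bigl(it\chi(\lambda)\,\lambda.(\mu.f_n-f_n)\bigr)$. By the second, $v(\lambda):=\prod_nv_n(\lambda)$ converges in norm, because $\lambda.f_n=f_n$ for large $n$. This product solves \eqref{eq:v}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $G$ act by left translation on
\[
\aA:=\{f\in C(G,\aA'):f(gk)=\alpha'_{k^{-1}}(f(g))\text{ for all } g\in G,\ k\in K\}.
\]
The fixed point algebra is $\aB$. For a representation $\sigma$ of $G$, let $p_\lambda$ be the projections onto its $K$-weight spaces. The unitaries $s(\sigma)(g):=\sum_\lambda u_\lambda\otimes p_\lambda\sigma_g^{-1}$ show that the system is free. Their factor system is
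\[
\gamma_\sigma(b)=\sum\nolimits_\lambda\lambda.b\otimes p_\lambda,\qquad
\omega(\sigma,\pi)=\sum\nolimits_{\lambda,\mu}w_{\kappa(\lambda,\mu)}\otimes p_\lambda\otimes p_\mu.
\]
It is smooth, and part~1 holds. A lift to $\aA'$, applied pointwise, is a lift to $\aA$. So part~3 follows from Lemma~\ref{lem:ab}.

Suppose that the flow lifts to $\aA$. Since $\Lambda$ acts freely on $\Omega$, the algebra $\aB$ is maximal Abelian in $\aA'$. Its commutant in $\aA$ is therefore $C(G/K\times\Omega)$. The lift thus induces a $G$-equivariant flow on $G/K\times\Omega$. The first coordinate of the orbit of $(eK,x)$ is a path of $K$-fixed points in $G/K$, that is, a path in $N_G(K)/K$. As $K$ is its own centralizer, this compact group acts faithfully and continuously on the discrete group $\Lambda$. So it is totally disconnected, and the path is constant.

By equivariance, the lift fixes $C(G/K)$ pointwise. It therefore preserves the closed ideal generated by the functions in $C(G/K)$ vanishing at $eK$. This ideal is the kernel of the $K$-equivariant surjection $\aA\to\aA'$, $f\mapsto f(e)$. So the flow lifts to $\aA'$, contrary to Lemma~\ref{lem:ab}. Finally, a lift of the generator would give a lift of the flow, by \cite[Corollary~7.1 and Lemma~6.3]{SW}.
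\end{proof}

\begin{Remark}\label{rem:sep}
Without separability, (L3) does not imply (L1) even for $G=\Z/2$. Let $\aB$ be the Weyl C$^*$-algebra of the symplectic plane, generated by unitaries $W(z)$, $z\in\R^2$. It has trivial center and a tracial state vanishing on $W(z)$ for $z\ne0$. Let $\aA:=\aB\rtimes\Z/2$ with the dual action, where the generator $u$ satisfies $uW(z)u=W(-z)$. The automorphisms $\beta_t:=\Ad W(t,0)$ form a flow on $\aB$, and each lifts because it is inner. As the center of $\aB$ is trivial, every lift sends $u$ to $\pm W(2t,0)u$. For $t\ne0$, the trace shows that this element has distance at least $\sqrt2$ from $u$. So no choice of lifts is continuous at $0$.
\end{Remark}

\end{document}
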